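\documentclass[12pt]{amsart}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.4cm, right=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\AM}{{\rm AM}}
\newcommand{\Sep}{{\rm SS}_{\rm top}}
\newcommand{\codH}{\mathcal{H}^{{\rm cod}\text{-}1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

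\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Poincar\'e inequality and separating sets]{Poincar\'e inequality and separating sets:\\ a proof in one ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poincar\'e inequality, separating sets, Riesz potential, essential boundary, metric measure spaces}
\subjclass[2020]{30L15, 53C23, 28A75}

\begin{document}

\begin{abstract}
Caputo and Cavallucci proved that a doubling metric measure space satisfies the $1$-Poincar\'e inequality exactly when the sets separating two points have energy bounded from below, for any one of eleven energies weighted with the Riesz potential. We give a short proof of the whole statement. All the lower bounds are obtained inside a single Whitney ball, where the Riesz potential can be replaced by a constant. All the converse implications come from one application of Fubini's theorem. The structure theory of sets of finite perimeter is not used.
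\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Doubling spaces with a Poincar\'e inequality, introduced by Heinonen and Koskela \cite{HK98}, are the standard setting for first order analysis on metric spaces. Many of their descriptions involve two points $x\ne y$ and the \emph{Riesz potential}
\[
R_{x,y}:=R_x+R_y\quad\text{on }\X\setminus\{x,y\},\qquad R_x(z):=\frac{\sfd(x,z)}{\mm(B_{\sfd(x,z)}(x))},
\]
with $R_{x,y}:=0$ at the two poles. For $L\ge1$ one sets
\[
B^L_{x,y}:=B_{2L\sfd(x,y)}(x)\cup B_{2L\sfd(x,y)}(y),\qquad R^L_{x,y}:=\chi_{B^L_{x,y}}R_{x,y},\qquad \mm^L_{x,y}:=R^L_{x,y}\,\mm .
\]
This measure appears in the pointwise estimates of Heinonen \cite{Hei01}, in the modulus bounds of Keith \cite{Kei03} and in the pencils of curves constructed in \cite{FO19,DEKS21}; see \cite{Cap25} for a survey. Caputo and Cavallucci \cite{CC24a} found a dual description, in which the curves joining $x$ to $y$ are replaced by the sets that separate them.

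\begin{definition}
We write $\Sep(x,y)$ for the family of closed sets $\Omega\subseteq\X$ with $x\in{\rm int}(\Omega)$ and $y\notin\Omega$. Its elements are called \emph{separating sets}.
\end{definition}

The aim of this paper is a simpler proof of their result. We prove it in its extended form \cite[Theorem 6.1]{CC24a}, which contains \cite[Theorem 1.2]{CC24a}. The energies are defined in Section~\ref{sec:energies}, and the labels are those of \cite{CC24a}.

\begin{theorem}[Caputo--Cavallucci]\label{thm:main}
Let $(\X,\sfd,\mm)$ be a doubling metric measure space, and let $\mathcal E^L_{x,y}(\Omega)$ denote any one of the following energies:
\[
\renewcommand{\arraystretch}{1.55}
\begin{array}{ll@{\qquad\quad}ll}
({\rm BP}) & \int R^L_{x,y}\,\d\Per_\mm(\Omega,\cdot), & ({\rm BP_R}) & \Per_{\mm^L_{x,y}}(\Omega,\X),\\
({\rm BC}) & {\rm cap}_{\mm^L_{x,y}}(\Omega), & ({\rm BMC}) & (\mm^L_{x,y})^{+}(\Omega),\\
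({\rm BH}) & \int_{\partial\Omega}R^L_{x,y}\,\d\codH_\mm, & ({\rm BH_R}) & \codH_{\mm^L_{x,y}}(\partial\Omega),\\
({\rm BAM}) & \AM_1(\partial\Omega,\mm^L_{x,y}), & ({\rm BAM}^\pitchfork) & \AM_1^\pitchfork(\Omega,\mm^L_{x,y}),\\
({\rm BH}^e) & \int_{\partial^e\Omega}R^L_{x,y}\,\d\codH_\mm, & ({\rm BH}^e_{\rm R}) & \codH_{\mm^L_{x,y}}(\partial^e\Omega),\\
({\rm BAM}^e) & \AM_1(\partial^e\Omega,\mm^L_{x,y}). &&
\end{array}
\]
Then the $1$-Poincar\'e inequality is quantitatively equivalent to the existence of $c>0$ and $L\ge1$ such that
\begin{equation}\label{eq:main}
\mathcal E^L_{x,y}(\Omega)\ge c\qquad\text{for all }x,y\in\X\text{ and all }\Omega\in\Sep(x,y).
\end{equation}
\end{theorem}

The proof in \cite{CC24a} starts from a pencil of curves between $x$ and $y$ and carries a lower bound from one energy to the next. It relies on the representation of the perimeter \cite{Amb02}, on Federer's characterization in metric spaces \cite{Lah20}, on the behaviour of sets of finite perimeter along almost every curve \cite{LS17}, and on the comparison between approximate modulus and Hausdorff measure \cite{HMM22}. It also passes to a geodesic metric to make $R_{x,y}$ continuous, and it compares two ways of weighting the perimeter and the Hausdorff measure. In \cite{CC24b} the same authors gave a shorter proof for the single condition (BMC), based on Heinonen's pointwise estimates.

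We take none of these results as input. The proof rests on two observations.

\emph{One ball gives all the lower bounds.} Slide a ball along a curve from $x$ to $y$, keeping its radius $r$ equal to a small multiple of its distance from the poles. It starts inside $\Omega$ and ends outside, so at some moment both $\Omega$ and its complement fill a definite part of it. Near that ball $B$ the Riesz potential is at least a constant times $r/\mm(B)$, while each unweighted energy is at least a constant times $\mm(B)/r$. The two factors cancel. There is no sum over scales, and no theory for the measure $\mm^L_{x,y}$ is needed.

\emph{One quantity gives all the upper bounds.} Each of the eleven energies is controlled by the measure of the set of points that are close both to $\Omega$ and to its complement. For this quantity the coarea inequality reduces to Fubini's theorem.

Apart from basic measure theory we use four classical facts, all stated below: the quasiconvexity of PI spaces, the elementary properties of the perimeter, the minimax theorem and, only for $({\rm BAM}^e)$, Choquet's capacitability theorem.

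The unweighted estimates in a ball are proved in full, but we do not claim them as new. Isoperimetric inequalities like those of Proposition~\ref{prop:local} were studied by Korte and Lahti \cite{KL14}. Lemma~\ref{lem:duality} is the minimax argument of Durand-Cartagena, Eriksson-Bique, Korte and Shanmugalingam \cite{DEKS21}, run between two compact sets; a similar statement is in \cite[Section 3]{HMM22}. Proposition~\ref{prop:essH} is a form of the strong relative isoperimetric inequality proved by Lahti \cite{Lah20}. The idea of obtaining it from smaller and smaller half-full balls is due to Eriksson-Bique \cite{EB22}, who uses a general theorem on limsup sets; we carry out his idea directly in the case at hand. Proposition~\ref{prop:essAM} follows the scheme of Honzlov\'a Exnerov\'a, Mal\'y and Martio \cite{HMM22}, with the boxing argument of \cite{KKST08} and a capacity like that of \cite{HK10}. Finally, testing \eqref{eq:main} on superlevel sets is the strategy of \cite{CC24a}, and the identity behind Lemma~\ref{lem:coarea} is familiar from nonlocal perimeters of Minkowski type, see \cite{CDNV18}.

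\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:energies} we define the energies and bound them from above. In Section~\ref{sec:balanced} we find the ball $B$ and prove the lower bounds in it. Section~\ref{sec:essential} treats the essential boundary and is needed only for the three conditions with the superscript $e$. In particular it plays no role in the proof of \cite[Theorem 1.2]{CC24a}. Section~\ref{sec:proof} puts the pieces together.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\X,\sfd)$ is a complete separable metric space and $\mm\neq0$ is a Borel measure, finite on bounded sets. Balls are open and come with a center and a radius. For $B=B_r(z)$ we write
\[
\kappa B:=B_{\kappa r}(z),\qquad h(B):=\frac{\mm(B)}{r},\qquad u_B:=\dashint_B u\,\d\mm .
\]
We always assume that $\mm$ is \emph{doubling}: $\mm(2B)\le C_D\,\mm(B)$ for every ball $B$. Then closed bounded sets are compact, the Lebesgue density theorem holds, and an $s$-separated subset of a ball of radius $\kappa s$ has at most $C(C_D,\kappa)$ points \cite{HKST15}.

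We put $B_r(A):=\{\sfd(\cdot,A)<r\}$ and $\overline B_r(A):=\{\sfd(\cdot,A)\le r\}$. For a Borel set $E$, we denote by $I_E$ and $O_E$ the sets of points where $E$ has $\mm$-density $1$ and $0$ respectively. The \emph{essential boundary} is $\partial^eE:=\X\setminus(I_E\cup O_E)\subseteq\partial E$. These three sets are Borel. We also set $\lip u(z):=\limsup_{w\to z}|u(w)-u(z)|/\sfd(w,z)$, with value $0$ at isolated points.

\subsection{Curves and approximate modulus}
A \emph{curve} is a nonconstant Lipschitz map $\gamma\colon[0,1]\to\X$. Constant maps have to be excluded, since they would make the moduli below infinite. We denote by $\Gamma(A)$ the family of curves that meet $A$, and by $\Gamma(A_0,A_1)$ the family of curves that start in $A_0$ and end in $A_1$. For a Borel measure $\nu$, the \emph{approximate modulus} of a family $\Gamma$ is
\[
\AM_1(\Gamma,\nu):=\inf\ \liminf_{j\to\infty}\int\rho_j\,\d\nu .
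\]
The infimum runs over the \emph{admissible} sequences, that is, sequences of Borel functions $\rho_j\colon\X\to[0,\infty]$ with $\liminf_j\int_\gamma\rho_j\,\d s\ge1$ for all $\gamma\in\Gamma$. A Borel function $g\colon \X\to[0,\infty]$ is an \emph{upper gradient} of $u$ if $|u(\gamma_1)-u(\gamma_0)|\le\int_\gamma g\,\d s$ for every curve $\gamma$. If $u$ is Lipschitz, then $\lip u$ is an upper gradient of $u$.

\subsection{The Poincar\'e inequality and the Riesz potential}
The space satisfies the \emph{$1$-Poincar\'e inequality}, and is then called a \emph{PI space}, if there are $C_P,\lambda\ge1$ such that
\begin{equation}\label{eq:PI}
\dashint_B|u-u_B|\,\d\mm\le C_P\,r\,\dashint_{\lambda B}\lip u\,\d\mm
\end{equation}
for every ball $B$ of radius $r$ and every $u\in\Lip(\X)$. By an argument of Semmes, a PI space is \emph{quasiconvex}: there is $Q=Q(C_D,C_P,\lambda)\geq 1$ such that any two distinct points $z,w$ are joined by a curve of length at most $Q\,\sfd(z,w)$. See \cite[Theorem 17.1]{Che99} or \cite[Theorem 8.3.2]{HKST15}.

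The next lemma contains everything we need about the Riesz potential. It uses only the doubling property. We set $R_x(x):=0$.

\begin{lemma}\label{lem:riesz}
\leavevmode
\begin{itemize}
\item[(i)] If $\sfd(z,w)\le\frac12\sfd(z,\{x,y\})$, then $R_{x,y}(z)\le 2C_D\,R_{x,y}(w)$.
\item[(ii)] For all $s>0$ we have $\int_{B_s(x)}R_x\,\d\mm\le2C_Ds$. Hence $\mm^L_{x,y}$ is finite.
\item[(iii)] Suppose that $|u(x)-u(y)|\le C_0\int\lip u\,\d\mm^L_{x,y}$ for all $x\neq y$ and all $u\in\Lip(\X)$. Then \eqref{eq:PI} holds with $\lambda=4L+1$ and $C_P=C_P(C_0,C_D,L)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For each pole $p$ we have $\frac12\sfd(p,z)\le\sfd(p,w)\le2\sfd(p,z)$, and doubling gives the claim.

(ii) The annulus $B_{2^{-k}s}(x)\setminus B_{2^{-k-1}s}(x)$ contributes at most $C_D2^{-k}s$ to the integral.

(iii) Let $B$ have radius $r$. For $x,y\in B$ we have $B^L_{x,y}\subseteq\lambda B$. Doubling gives $R_x(z)\le C_DR_z(x)$, so by (ii) we have $\int_BR_x(z)\,\d\mm(x)\le4C_D^2\lambda r$ for $z\in\lambda B$. Therefore
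\[
\dashint_B|u-u_B|\,\d\mm\le\dashint_B\dashint_B|u(x)-u(y)|\,\d\mm(x)\,\d\mm(y)\le\frac{8C_0C_D^2\lambda r}{\mm(B)}\int_{\lambda B}\lip u\,\d\mm ,
\]
and $\mm(B)$ is comparable with $\mm(\lambda B)$.
\end{proof}

\subsection{Two classical theorems}

\begin{theorem}[Minimax theorem, \cite{Fan53}]\label{thm:minimax}
Let $P$ be a nonempty compact convex subset of a Hausdorff locally convex space, and let $G$ be a nonempty convex subset of a vector space. Suppose that $F\colon P\times G\to\R$ is convex and lower semicontinuous in the first variable and concave in the second. Then $\min_P\sup_GF=\sup_G\min_PF$.
\end{theorem}

\begin{theorem}[Capacitability theorem, {\cite{Cho54}, \cite[Chapter III]{DM78}}]\label{thm:choquet}
Let $Y$ be a compact metric space and let $\Phi\colon2^Y\to[0,\infty]$ be monotone. Suppose that $\Phi(\bigcup_nA_n)=\lim_n\Phi(A_n)$ for increasing sequences of sets, and that $\Phi(\bigcap_nK_n)=\lim_n\Phi(K_n)$ for decreasing sequences of compact sets. Then $\Phi(A)=\sup\{\Phi(K):K\subseteq A\text{ compact}\}$ for every Borel set $A\subseteq Y$.
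\end{theorem}

\section{The energies and a common upper bound}\label{sec:energies}

Let $\nu$ be a Borel measure on $\X$, finite on bounded sets. The \emph{perimeter} of a Borel set $E$ in an open set $V$ is
\[
\Per_\nu(E,V):=\inf\Big\{\liminf_{j\to\infty}\int_V\lip u_j\,\d\nu:\ u_j\in\Lip_{\rm loc}(V),\ u_j\to\chi_E\text{ in }L^1_{\rm loc}(V,\nu)\Big\}.
\]
We recall its elementary properties from \cite[Sections 3 and 4]{Mir03}. The set function $\Per_\mm(E,\cdot)$ extends by outer regularity to a Borel measure. The function $\Per_\mm(\cdot,V)$ is lower semicontinuous under convergence in $L^1(V,\mm)$. Moreover, for Borel sets $E,F$ and $u\in\Lip(\X)$,
\begin{gather}
\Per_\mm(E\cup F,V)+\Per_\mm(E\cap F,V)\le\Per_\mm(E,V)+\Per_\mm(F,V),\label{eq:submod}\\
\int_\R\Per_\mm(\{u>t\},V)\,\d t\le\int_V\lip u\,\d\mm.\label{eq:coareaBV}
\end{gather}
The last three properties are used only in Proposition~\ref{prop:essAM}.

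The \emph{codimension-$1$ Hausdorff content} at scale $r$ is
\[
\HH_{\nu,r}(A):=\inf\Big\{\sum_i\frac{\nu(D_i)}{t_i}:\ A\subseteq\bigcup_iD_i,\ D_i\text{ a ball of radius }t_i\le r\Big\},
\]
where the covers are at most countable. The corresponding Borel measure is $\codH_\nu:=\sup_{r>0}\HH_{\nu,r}$. We abbreviate $\HH_r:=\HH_{\mm,r}$. If $\kappa\ge1$ and $D$ is a ball of radius $t\le\kappa r$, then covering $\kappa D$ by boundedly many balls of radius $t/\kappa$ gives
\begin{equation}\label{eq:ballcontent}
\HH_r(\kappa D)\le C(C_D,\kappa)\,h(D).
\end{equation}

The \emph{Minkowski content}, the \emph{capacity} and the two \emph{approximate moduli} of a Borel set $A$ are
\begin{gather*}
\nu^+(A):=\liminf_{r\to0}\frac{\nu(\overline B_r(A)\setminus A)}r,\qquad {\rm cap}_\nu(A):=\sup_{U\supseteq A\text{ open}}\ \inf_{(u,g)}\int g\,\d\nu,\\
\AM_1(A,\nu):=\AM_1(\Gamma(A),\nu),\qquad\AM_1^\pitchfork(A,\nu):=\AM_1(\Gamma(I_A,O_A),\nu).
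\end{gather*}
In the capacity, $u\ge1$ on $A$, ${\rm spt}(u)\subseteq U$, and $g$ is an upper gradient of $u$. A curve that avoids $\partial A$ stays in the interior of $A$ or in the interior of its complement, so
\begin{equation}\label{eq:families}
\Gamma(I_A,O_A)\cup\Gamma(\partial^eA)\subseteq\Gamma(\partial A).
\end{equation}

We compare all these energies with a single quantity.

\begin{definition}
The \emph{$r$-collar} of $\Omega\subseteq \X$ is the open set $N_r(\Omega):=B_r(\Omega)\cap B_r(\X\setminus\Omega)$. We put
\[
\NN_\nu(\Omega):=\liminf_{r\to0}\frac{\nu(N_r(\Omega))}{r}.
\]
\end{definition}

\begin{proposition}\label{prop:upper}
Let $\Omega\in\Sep(x,y)$, $L\geq1$ and $\mu:=\mm^L_{x,y}$. Each energy in Theorem~\ref{thm:main} satisfies $\mathcal E^L_{x,y}(\Omega)\le C\,\NN_\mu(\Omega)$, where $C$ depends only on $C_D$. Moreover
\begin{equation}\label{eq:perMink}
\Per_\mu(\Omega,\X)\le2\mu^+(\Omega).
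\end{equation}
\end{proposition}

\begin{proof}
Choose $r_j\to0$ such that the sets $N_j:=N_{r_j}(\Omega)$ satisfy $\mu(N_j)/r_j\to\NN_\mu(\Omega)$. Note that $B_{r_j}(z)\subseteq N_j$ for every $z\in\partial\Omega$.

\emph{Minkowski content and $\Per_\mu$.} Since $\overline B_r(\Omega)\setminus\Omega\subseteq N_{2r}(\Omega)$, we have $\mu^+(\Omega)\le2\NN_\mu(\Omega)$. The Lipschitz functions $u_r:=\min\{1,(2-2\sfd(\cdot,\Omega)/r)_+\}$ equal $1$ near $\Omega$, converge pointwise to $\chi_\Omega$ as $r\to0$, and satisfy
\[
\lip u_r\le\tfrac2r\,\chi_{\overline B_r(\Omega)\setminus\Omega}.
\]
This gives \eqref{eq:perMink}.

\emph{Capacity.} Let $U\supseteq\Omega$ be open and let $Z\supseteq B^L_{x,y}$ be compact. Set $(u,g):=(u_r,\lip u_r)$ on $Z$ and $(u,g):=(\chi_\Omega,\infty)$ on the open $\mu$-null set $\X\setminus Z$. A curve that meets $\X\setminus Z$ has positive length there, so $g$ is an upper gradient of $u$. The support of $u$ lies in $\Omega\cup(Z\cap\overline B_r(\Omega))$, which by compactness is contained in $U$ for small $r$. Hence ${\rm cap}_\mu(\Omega)\le2\mu^+(\Omega)$.

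\emph{Approximate moduli.} A curve through $z\in\partial\Omega$ leaves $B_{r_j}(z)$ when $j$ is large. So the sequence $\chi_{N_j}/r_j$ is admissible for $\Gamma(\partial\Omega)$. By \eqref{eq:families}, the three moduli are at most $\NN_\mu(\Omega)$.

\emph{The remaining energies.} Since $\partial^e\Omega\subseteq\partial\Omega$, we may disregard the essential boundary. Let $V$ be open and let $K\subseteq\partial\Omega\cap V$ be compact. The balls of radius $r_j$ centered at a maximal $r_j$-separated subset of $K$ cover $K$, have bounded overlap, and lie in $N_j\cap V$ for large $j$. Exhausting $\partial\Omega\cap V$ by compact sets, we get
\[
\codH_\nu(\partial\Omega\cap V)\le C\liminf_{j\to\infty}\frac{\nu(N_j\cap V)}{r_j}
\]
for every $\nu$. The choice $\nu=\mu$, $V=\X$ bounds $\codH_\mu(\partial\Omega)$. The choice $\nu=\mm$ shows that the measure $\sigma=\codH_\mm|_{\partial\Omega}$ satisfies
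\[
\sigma(V)\le C\liminf_{j\to\infty}\frac{\mm(N_j\cap V)}{r_j}\qquad\text{for all open }V.
\]
So does $\sigma=\Per_\mm(\Omega,\cdot)$, as one sees by testing with $u_{r_j/2}$. Let $\varphi$ be the lower semicontinuous envelope of $R^L_{x,y}$. Since $B^L_{x,y}\setminus\{x,y\}$ is open, Lemma~\ref{lem:riesz}(i) gives $\varphi\le R^L_{x,y}\le2C_D\varphi$. For both choices of $\sigma$, Fatou's lemma now yields
\[
\int R^L_{x,y}\,\d\sigma\le2C_D\int_0^\infty\sigma(\{\varphi>t\})\,\d t\le C\liminf_{j\to\infty}\frac1{r_j}\int_{N_j}\varphi\,\d\mm\le C\,\NN_\mu(\Omega).\qedhere
\]
\end{proof}

\begin{lemma}[Coarea inequality for collars]\label{lem:coarea}
Let $\nu$ be a finite Borel measure such that $\NN_\nu(\Omega)\ge c$ for all $\Omega\in\Sep(x,y)$. Then $c\,|u(x)-u(y)|\le2\int\lip u\,\d\nu$ for all $u\in\Lip(\X)$.
\end{lemma}

\begin{proof}
We may assume $u(x)>u(y)$. Then $\{u\ge t\}\in\Sep(x,y)$ for $u(y)<t<u(x)$. Let $a_j(z)$ and $b_j(z)$ be the infimum and the supremum of $u$ on $B_{1/j}(z)$. These functions are semicontinuous, and $N_{1/j}(\{u\ge t\})\subseteq\{a_j<t\le b_j\}$. By Fatou's lemma and Fubini's theorem,
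\[
c\,(u(x)-u(y))\le\liminf_{j\to\infty}\int_\R j\,\nu(\{a_j<t\le b_j\})\,\d t=\liminf_{j\to\infty}\int j\,(b_j-a_j)\,\d\nu .
\]
The functions $j(b_j-a_j)$ are uniformly bounded and their upper limit is at most $2\lip u$. We conclude by the reverse Fatou lemma.
\end{proof}

\section{Balanced balls under Poincar\'e inequality}\label{sec:balanced}

In this section and the next, $\X$ is a PI space. A constant is \emph{structural} if it depends only on $C_D$, $C_P$ and $\lambda$. We write $a\lesssim b$ if $a\le Cb$ with $C$ structural. We fix
\[
\delta:=\frac1{2C_D^2},\qquad\Lambda:=20\lambda^2 .
\]

\begin{definition}
A ball $B$ is \emph{$\theta$-balanced} for a Borel set $E$ if $\mm(B\cap E)\ge\theta\,\mm(B)$ and $\mm(B\setminus E)\ge\theta\,\mm(B)$.
\end{definition}

All our balanced balls come from the following intermediate value principle.

\begin{lemma}\label{lem:slide}
Let $E$ be a Borel set and $0<\theta\le\frac12$. Let $B^t$, $t\in[a,b]$, be balls whose centers and radii depend continuously on $t$. If $\mm(B^a\cap E)\ge\theta\,\mm(B^a)$ and $\mm(B^b\setminus E)\ge\theta\,\mm(B^b)$, then $2B^t$ is $\theta C_D^{-2}$-balanced for $E$ for some $t$.
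\end{lemma}

\begin{proof}
The sets $\{t:\mm(B^t\cap E)\ge\theta\,\mm(B^t)\}$ and $\{t:\mm(B^t\setminus E)\ge\theta\,\mm(B^t)\}$ are nonempty and cover $[a,b]$. Hence some $t$ lies in the closure of both. For $t'$ close to $t$ we have $B^{t'}\subseteq2B^t\subseteq4B^{t'}$, and so $\mm(B^{t'})\ge C_D^{-2}\mm(2B^t)$. Take such a $t'$ in each of the two sets.
\end{proof}

\begin{proposition}[The Whitney ball]\label{prop:whitney}
For every $\Omega\in\Sep(x,y)$ there is a ball $B$, $\delta$-balanced for $\Omega$, such that
\[
R^Q_{x,y}\gtrsim\frac1{h(B)}\qquad\text{on }\Lambda B .
\]
\end{proposition}

\begin{proof}
Let $\gamma$ be a curve from $x$ to $y$ of length at most $Q\,\sfd(x,y)$. Passing to a subcurve, we may assume that $\varrho_t:=\sfd(\gamma_t,\{x,y\})>0$ for $0<t<1$. The ball $B^t$ with center $\gamma_t$ and radius $\varrho_t/(4\Lambda)$ is contained in $\Omega$ for $t$ near $0$, and is disjoint from $\Omega$ for $t$ near $1$. By Lemma~\ref{lem:slide} with $\theta=\frac12$, some $B:=2B^t$ is $\delta$-balanced.

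The ball $\Lambda B$ has radius $\varrho_t/2$, and $\varrho_t\le\sfd(x,\gamma_t)\le Q\,\sfd(x,y)$. Thus $\Lambda B\subseteq B^Q_{x,y}$. If $p$ is a pole nearest to $\gamma_t$, then $B_{\varrho_t}(p)\subseteq4\Lambda B$. By Lemma~\ref{lem:riesz}(i), on $\Lambda B$ we have
\[
2C_D\,R^Q_{x,y}\ge R_p(\gamma_t)\ge\frac{\varrho_t}{\mm(4\Lambda B)}\gtrsim\frac1{h(B)}.\qedhere
\]
\end{proof}

It remains to show that the unweighted energies near a balanced ball $B$ are $\gtrsim h(B)$. The next lemma turns a lower bound for Lipschitz functions into a lower bound for curves.

\begin{lemma}\label{lem:duality}
Let $V$ be a ball, let $K_0,K_1$ be disjoint nonempty compact sets, and let $\alpha>0$. Suppose that $\int_V\lip u\,\d\mm\ge\alpha$ for every $u\in\Lip(\X)$ with $u=0$ on $K_0$ and $u\ge1$ on $K_1$. Then
\[
\AM_1(\Gamma(K_0,K_1),\mm|_V)\ge\frac\alpha{2Q}.
\]
\end{lemma}

\begin{proof}
Put $\ell:=2Q\,\mm(V)/\alpha$. The set $\Gamma$ of $\ell$-Lipschitz curves in $\Gamma(K_0,K_1)$ is compact for uniform convergence, by the Arzel\`a--Ascoli theorem. Let $G$ be the set of bounded continuous functions $g\ge0$ on $\X$.

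Given $g\in G$ and $a>g_V$, define $u:=0$ on $K_0$ and
\[
u(z):=\inf\Big\{\int_\gamma(g+a)\,\d s:\ \gamma\in\Gamma(K_0,\{z\})\Big\}\qquad\text{for }z\notin K_0 .
\]
By quasiconvexity and the continuity of $g$, the function $u$ is Lipschitz and $\lip u\le Q(g+a)$. Also $\tau:=\min_{K_1}u\ge a\,\sfd(K_0,K_1)>0$. The hypothesis applied to $u/\tau$ gives $\tau\alpha<2Qa\,\mm(V)$, that is, $\tau<a\ell$. So some $\gamma\in\Gamma(K_0,K_1)$ satisfies $\int_\gamma(g+a)\,\d s<a\ell$. Its length is less than $\ell$, so it belongs to $\Gamma$ once parametrized with constant speed. Letting $a\downarrow g_V$, we obtain
\[
\inf_{\gamma\in\Gamma}\int_\gamma g\,\d s\le\ell\,g_V\qquad\text{for all }g\in G.
\]

For $g\in G$, the map $\gamma\mapsto\int_\gamma g\,\d s$ is bounded and lower semicontinuous on $\Gamma$. We can therefore apply Theorem~\ref{thm:minimax} to $F(\pi,g):=\int\!\int_\gamma g\,\d s\,\d\pi-\ell\,g_V$, where $\pi$ ranges over the weakly compact set of probability measures on $\Gamma$. We get a single $\pi$ such that
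\[
\int\!\!\int_\gamma g\,\d s\,\d\pi(\gamma)\le\frac{2Q}\alpha\int_Vg\,\d\mm\qquad\text{for all }g\in G.
\]
Both sides are integrals of $g$ against finite Borel measures, so the inequality holds for all Borel $g\ge0$. If $(\rho_j)$ is admissible for $\Gamma(K_0,K_1)$, then Fatou's lemma gives $1\le\frac{2Q}\alpha\liminf_j\int_V\rho_j\,\d\mm$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $B$ be a ball of radius $r$ and let $\theta>0$. Let $E_0,E_1\subseteq B$ be disjoint Borel sets, each of measure at least $\theta\,\mm(B)$. Then:
\begin{itemize}
\item[(i)] $\Per_\mm(E,2\lambda B)\gtrsim\theta\,h(B)$ for every Borel set $E$ with $E_1\subseteq E\subseteq\X\setminus E_0$;
\item[(ii)] $\AM_1(\Gamma(E_0,E_1),\mm|_{\lambda B})\gtrsim\theta\,h(B)$;
\item[(iii)] $\HH_r(S\cap2\lambda B)\gtrsim\theta\,h(B)$ for every set $S$ that meets all the curves in $\Gamma(E_0,E_1)$.
\end{itemize}
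\end{proposition}

\begin{proof}
If $u\in L^1(B,\mm)$ satisfies $u=0$ on $E_0$ and $u\ge1$ on $E_1$, then
\begin{equation}\label{eq:osc}
\int_B|u-u_B|\,\d\mm\ge\theta\,\mm(B)\big(|u_B|+(1-u_B)_+\big)\ge\theta\,\mm(B).
\end{equation}
Let $Z$ be the closure of $\lambda B$. It is a compact subset of $2\lambda B$.

(i) A function $u\in\Lip_{\rm loc}(2\lambda B)$ agrees on $Z$ with a function in $\Lip(\X)$. So \eqref{eq:PI} gives $\int_B|u-u_B|\,\d\mm\le C_Pr\int_{\lambda B}\lip u\,\d\mm$. Apply this along a sequence converging to $\chi_E$, and use \eqref{eq:osc} for $\chi_E$.

(ii) By inner regularity, after halving $\theta$ we may assume that $E_0$ and $E_1$ are compact. By \eqref{eq:osc} and \eqref{eq:PI}, Lemma~\ref{lem:duality} applies with $V=\lambda B$ and $\alpha=\theta\,h(B)/C_P$.

(iii) Let balls $D_i$ of radii $t_i\le r$ cover $S\cap2\lambda B$, and put $W:=\bigcup_i2D_i$. We have $\mm(W)\le C_D\,r\sum_ih(D_i)$, so we are done if $\mm(W)>\frac\theta2\mm(B)$. Otherwise (ii) applies to $E_0\setminus W$ and $E_1$, with $\theta/2$ in place of $\theta$. Let $\rho:=\sum_i\chi_{2D_i}/t_i$ on $Z$ and $\rho:=\infty$ outside $Z$. A curve $\gamma\in\Gamma(E_0\setminus W,E_1)$ either leaves $Z$, or meets some $D_i$ after starting outside $2D_i$. In both cases $\int_\gamma\rho\,\d s\ge1$. Hence
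\[
\theta\,h(B)\lesssim\int_{\lambda B}\rho\,\d\mm\le C_D\sum_ih(D_i).\qedhere
\]
\end{proof}

\section{The essential boundary in a balanced ball}\label{sec:essential}

A curve from $I_E$ to $O_E$ may miss $\partial^eE$, so Proposition~\ref{prop:local} does not apply directly to the essential boundary. Instead, given a cheap cover of $\partial^eE$, we construct shrinking balanced balls that escape from it.

\begin{proposition}\label{prop:essH}
Let $E$ be a Borel set, and let $B^0$ be a ball of radius $r_0$ that is $\delta$-balanced for $E$. Then $\HH_{r_0}(\partial^eE\cap3\lambda B^0)\gtrsim h(B^0)$.
\end{proposition}

\begin{proof}
In this proof, balanced means $\delta$-balanced for $E$.

\smallskip
\noindent\textbf{Step 1.} \emph{If $B$ is a balanced ball of radius $r$, then for all small $s>0$}
\begin{equation}\label{eq:manyballs}
\HH_r(S_s)\gtrsim h(B),\qquad\text{where }S_s:=\{z\in2\lambda B:\ B_s(z)\text{ is balanced}\}.
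\end{equation}
Let $E_0$ and $E_1$ be the sets of points $z\in B$ such that $E$ fills more than half, respectively less than half, of the measure of $B_{s/2}(z)$. By the Lebesgue density theorem, both have measure at least $\frac\delta2\mm(B)$ for small $s$. By Lemma~\ref{lem:slide}, every curve from $E_0$ to $E_1$ passes through the center of a balanced ball of radius $s$. So \eqref{eq:manyballs} follows from Proposition~\ref{prop:local}(iii).

\smallskip
Let $\varepsilon>0$ be a small structural constant, to be fixed in Step 2. Suppose, for a contradiction, that $\partial^eE\cap3\lambda B^0$ is covered by balls $D_i$ of radii $t_i\le r_0$ with $\sum_ih(D_i)\le\varepsilon\,h(B^0)$. For a ball $B$ of radius $r$, put $J(B):=\{i:D_i\cap3\lambda B\ne\emptyset\}$. Call $B$ \emph{good} if
\[
B\text{ is balanced},\qquad t_i\le r\ \text{ for all }i\in J(B),\qquad\sum_{i\in J(B)}h(D_i)\le\varepsilon\,h(B).
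\]
The ball $B^0$ is good.

\smallskip
\noindent\textbf{Step 2.} \emph{If $B$ is good, then for all small $s>0$ there is a good ball $B_s(z)$ with $z\in2\lambda B$.}

Let $r$ be the radius of $B$, and let $s<r/3$ be so small that \eqref{eq:manyballs} holds. Then $J(B_s(z))\subseteq J(B)$ for all $z\in S_s$. Suppose that none of the balls $B_s(z)$, $z\in S_s$, is good. Let $S'$ be the set of points $z\in S_s$ such that $t_i>s$ for some $i\in J(B_s(z))$, and let $S'':=S_s\setminus S'$.

The set $S'$ is covered by the balls $4\lambda D_i$ with $i\in J(B)$. Since $B$ is good, \eqref{eq:ballcontent} gives $\HH_r(S')\lesssim\varepsilon\,h(B)$.

Let $\{z_k\}$ be a maximal $8\lambda s$-separated subset of $S''$. The sets $J(B_s(z_k))$ contain only indices with $t_i\le s$, and so they are pairwise disjoint. Each ball $B_s(z_k)$ must violate the third condition in the definition of a good ball. As the balls $B_{8\lambda s}(z_k)$ cover $S''$, \eqref{eq:ballcontent} gives
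\[
\HH_r(S'')\lesssim\sum_kh(B_s(z_k))\le\frac1\varepsilon\sum_{i:\,t_i\le s}h(D_i).
\]
Combining these two bounds with \eqref{eq:manyballs}, we find a structural constant $C_1$, independent of $\varepsilon$, such that
\[
h(B)\le C_1\varepsilon\,h(B)+\frac{C_1}\varepsilon\sum_{i:\,t_i\le s}h(D_i).
\]
Fix $\varepsilon:=1/(2C_1)$. The last sum tends to $0$ with $s$, because $\sum_ih(D_i)<\infty$. So the inequality fails for all small $s$, which proves the claim.

\smallskip
\noindent\textbf{Step 3.} By Step 2 there are good balls $B^n$ of radii $r_n$ such that $r_{n+1}<r_n/3$ and $B^{n+1}$ is centered in $2\lambda B^n$. The closure of $3\lambda B^{n+1}$ lies in $3\lambda B^n$, so by completeness there is a point $z\in\bigcap_n3\lambda B^n$. Since $B^n$ is balanced and $B^n\subseteq B_{4\lambda r_n}(z)\subseteq7\lambda B^n$, both $E$ and its complement have positive upper density at $z$. Thus $z\in\partial^eE\cap3\lambda B^0$, and $z$ belongs to some $D_i$. But then $i\in J(B^n)$, and hence $t_i\le r_n$, for every $n$. This is impossible, since $r_n\to0$.
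\end{proof}

For the approximate modulus we apply Lemma~\ref{lem:duality} to a large compact subset of the essential boundary.

\begin{proposition}\label{prop:essAM}
Let $\Omega$ be a closed set, and let $B$ be a ball that is $\delta$-balanced for $\Omega$. Then $\AM_1(\partial^e\Omega,\mm|_{\Lambda B})\gtrsim h(B)$.
\end{proposition}

\begin{proof}
Let $r$ be the radius of $B$, let $S:=\partial^e\Omega\cap3\lambda B$, and let $Y\subseteq\Omega$ be the closure of $S$. Fix a compact set $K_0\subseteq B\setminus\Omega$ with $\mm(K_0)\ge\frac\delta2\mm(B)$. Write $P(F):=\Per_\mm(F,\Lambda B)$, and for $A\subseteq Y$ define
\[
\Phi(A):=\inf\{P(F):\ F\text{ open},\ A\subseteq F\subseteq\X\setminus K_0\}.
\]

\noindent\textbf{Step 1.} \emph{We have $\Phi(S)\gtrsim h(B)$.}

Let $F$ be a competitor for $\Phi(S)$ and let $z\in S$. Small balls centered at $z$ lie in $F$. On the other hand $K_0\subseteq B_{4\lambda r}(z)\subseteq7\lambda B$, so the complement of $F$ fills a structural fraction of $B_{4\lambda r}(z)$. Lemma~\ref{lem:slide}, applied to concentric balls, gives a ball $D_z$ centered at $z$, of radius at most $8\lambda r$, which is balanced for $F$ with a structural constant. By Proposition~\ref{prop:local}(i) we have $h(D_z)\lesssim\Per_\mm(F,2\lambda D_z)$. Also $2\lambda D_z\subseteq\Lambda B$. The $5r$-covering lemma gives countably many points $z_k$ such that the balls $2\lambda D_{z_k}$ are disjoint and the balls $10\lambda D_{z_k}$ cover $S$. By Proposition~\ref{prop:essH} and \eqref{eq:ballcontent},
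\[
h(B)\lesssim\HH_r(S)\lesssim\sum_kh(D_{z_k})\lesssim P(F).
\]

\noindent\textbf{Step 2.} \emph{The function $\Phi$ satisfies the hypotheses of Theorem~\ref{thm:choquet}.}

It is monotone. It is continuous along decreasing sequences of compact sets, because an open set containing their intersection contains one of them. Now let $A_n\uparrow A$, where we may assume that every $\Phi(A_n)$ is finite, and let $\eta>0$. Choose competitors $F_n$ for $A_n$ with $P(F_n)\le\Phi(A_n)+2^{-n}\eta$, and put $G_n:=F_1\cup\dots\cup F_n$. The set $G_{n-1}\cap F_n$ is a competitor for $A_{n-1}$, so \eqref{eq:submod} gives
\[
P(G_n)-\Phi(A_n)\le P(G_{n-1})-\Phi(A_{n-1})+2^{-n}\eta .
\]
Hence $P(G_n)\le\Phi(A_n)+\eta$ for all $n$. By lower semicontinuity, $\Phi(A)\le P(\bigcup_nG_n)\le\lim_n\Phi(A_n)+\eta$.

\smallskip
\noindent\textbf{Step 3.} By Theorem~\ref{thm:choquet}, there is a compact set $K_1\subseteq S$ with $\Phi(K_1)\gtrsim h(B)$. It is nonempty, since $\Phi(\emptyset)=0$. Let $u\in\Lip(\X)$ satisfy $u=0$ on $K_0$ and $u\ge1$ on $K_1$. The sets $\{u>t\}$, $0<t<1$, are competitors for $K_1$, so $\int_{\Lambda B}\lip u\,\d\mm\ge\Phi(K_1)$ by \eqref{eq:coareaBV}. Since $\Gamma(K_0,K_1)\subseteq\Gamma(\partial^e\Omega)$, Lemma~\ref{lem:duality} with $V=\Lambda B$ concludes the proof.
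\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:main} holds for one of the energies. By Proposition~\ref{prop:upper}, $\NN_{\mm^L_{x,y}}(\Omega)\ge c/C$ for all $x,y$ and all $\Omega\in\Sep(x,y)$, where $C=C(C_D)$. Lemma~\ref{lem:coarea} and Lemma~\ref{lem:riesz} then give \eqref{eq:PI}, with $\lambda=4L+1$ and with $C_P$ depending only on $c$, $L$ and $C_D$.

Conversely, let $\X$ be a PI space. We prove \eqref{eq:main} for all the energies, with $L=Q$ and $c$ structural. Fix $\Omega\in\Sep(x,y)$, put $\mu:=\mm^Q_{x,y}$, and let $B$ be the ball of Proposition~\ref{prop:whitney}. There is a number $\beta>0$ such that
\[
\beta\,h(B)\gtrsim1,\qquad R^Q_{x,y}\ge\beta\ \text{ on }\Lambda B,\qquad\mu\ge\beta\,\mm|_{\Lambda B}.
\]
It suffices to show that each energy is $\gtrsim\beta\,h(B)$.

\smallskip
\noindent$({\rm BP})$, $({\rm BP_R})$, $({\rm BMC})$. The first two energies are at least $\beta\,\Per_\mm(\Omega,2\lambda B)$. For the second one, note that convergence in $L^1_{\rm loc}(\X,\mu)$ implies convergence in $L^1_{\rm loc}(2\lambda B,\mm)$. Now apply Proposition~\ref{prop:local}(i). The bound for the Minkowski content follows from \eqref{eq:perMink}.

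\smallskip
\noindent$({\rm BAM}^\pitchfork)$, $({\rm BAM})$. By the Lebesgue density theorem, the sets $E_0:=B\cap I_\Omega$ and $E_1:=B\cap O_\Omega$ have measure at least $\delta\,\mm(B)$. By \eqref{eq:families}, both energies are at least $\beta\,\AM_1(\Gamma(E_0,E_1),\mm|_{\lambda B})$. Apply Proposition~\ref{prop:local}(ii).

\smallskip
\noindent$({\rm BC})$. Take a compact set $K\subseteq B\setminus\Omega$ with $\mm(K)\ge\frac\delta2\mm(B)$, and choose $U:=\X\setminus K$ in the definition of the capacity. For every competitor $(u,g)$, the constant sequence $g$ is admissible for $\Gamma(K,B\cap\Omega)$. Apply Proposition~\ref{prop:local}(ii).

\smallskip
\noindent$({\rm BH})$, $({\rm BH_R})$, $({\rm BH}^e)$, $({\rm BH}^e_{\rm R})$. Small balls that meet $3\lambda B$ are contained in $\Lambda B$. So for every Borel set $S$, both $\int_SR^Q_{x,y}\,\d\codH_\mm$ and $\codH_\mu(S)$ are at least $\beta\,\codH_\mm(S\cap3\lambda B)$. For $S=\partial\Omega$, apply Proposition~\ref{prop:local}(iii) with the sets $E_0,E_1$ above. For $S=\partial^e\Omega$, apply Proposition~\ref{prop:essH}.

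\smallskip
\noindent$({\rm BAM}^e)$. This energy is at least $\beta\,\AM_1(\partial^e\Omega,\mm|_{\Lambda B})$. Apply Proposition~\ref{prop:essAM}.
\end{proof}

\begin{remark}[Comparison with the statement for fixed poles]
Proposition~\ref{prop:upper} and Lemma~\ref{lem:coarea} concern a fixed pair $x,y$. Thus, in any doubling space, a lower bound on $\Sep(x,y)$ for any of the eleven energies gives the pointwise estimate of Lemma~\ref{lem:riesz}(iii) at the same pair. For the Minkowski content, \cite{CC24b} also proves the converse at a fixed pair, under connectivity assumptions. That refinement is not part of Theorem~\ref{thm:main}, and our lower bounds do not give it, since they use \eqref{eq:PI} in a ball that depends on $\Omega$.
\end{remark}

\end{document}
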